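\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\sigma}
\newcommand{\ko}{\kappa_0}
\newcommand{\lr}{\lambda_a}
\newcommand{\be}{\mathbf{e}}
\newcommand{\no}[2]{\lVert#1\rVert_{#2}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{defn}{Definition}

\title[A one-norm proof of the dissipative length scale estimate]
{A one-norm proof of the Wiener algebra estimate for the dissipative length scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the theorem of Biswas, Jolly, Martinez and Titi
on the radius of spatial analyticity for the forced Navier-Stokes system on an $n$-torus.
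The fixed point is sought for the effective force instead of the velocity. One norm and one
elementary integral then yield existence, continuity, analyticity and the global result for
small data, with absolute constants. The printed theorem also asserts a better exponent for
data of negative regularity and forces in $L^q$ in time with $q<2$. That exponent is not
proved here: we show that the estimate from which it was derived is false, and that the
assertion itself would imply global regularity for the unforced 3D periodic problem.
\end{abstract}

\maketitle

\section{Introduction}

In a turbulent flow, viscosity is expected to take over from inertia below a
\emph{dissipation length scale} $\lambda_d$, and the energy spectrum is expected to fall off
exponentially beyond the wave-number $1/\lambda_d$. The Fourier coefficients of an analytic
solution decay at a rate given by its radius of analyticity $\lr$, so lower bounds on $\lr$
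serve as rigorous lower bounds on $\lambda_d$. Such bounds were obtained with Gevrey norms in
\cite{ft,dt}, and by complexification in physical space in \cite{gk,kuka}.

Biswas, Jolly, Martinez and Titi \cite{bjmt} consider data in the space $V_\s$ of fields
whose Fourier coefficients are summable against $|k|^\s$, where $-1<\s\le0$, and forces that
are $L^q$ in time with values in the corresponding Gevrey class. If $M$ is the dimensionless
size of the data and the force, their estimate is
\begin{align}\label{intro:est}
  \lr\gtrsim\ko^{-1}M^{-1/(1-|\s|)},
\end{align}
and for small $M$ the solution persists as long as the force is given, with
$\lr\gtrsim\sqrt{\nu t}$. Their proof follows the semigroup method of Weissler
\cite{weissler}, as adapted by Biswas and Swanson \cite{bs}. It pairs the norm of the phase
space with a time-weighted norm of higher regularity. It needs smoothing and Beta-function
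estimates for both, and it takes its bilinear estimate from \cite{bs}.

The closest other arguments concern the unforced problem at the endpoint $\s=-1$. Lei and Lin
\cite{ll}, Bae \cite{bae}, and Ambrose, Lopes Filho and Nussenzveig Lopes \cite{aln} use the
two norms of $L^\infty_tV_{-1}\cap L^1_tV_1$. One can also contract in $L^2_tV_0$ and return
to the phase space by a second estimate; see \cite{zl}. Neither setting covers the global
statement above, since a force that does not decay produces a solution that is not integrable
in time.

The technique used here is to solve for the right-hand side of the heat equation, that is,
for $f-B[u,u]$, with the initial velocity included as an impulse at $t=0$. Each Fourier mode
of $u$ is then a superposition of decaying exponentials, and the nonlinear estimate reduces
to integrating a product of two of them. This reduction to free solutions is borrowed from
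the transference principle for dispersive equations (cf.\ \cite{ks}). The weight
$e^{\sqrt t|k|}$, and the way the heat kernel absorbs it, are those of Lemari\'e-Rieusset
\cite[Chapter 24]{lr}; they are also used in \cite{bjmt,bae,aln}.

The gain is threefold. First, there is a single function space, with no smoothing estimate,
no auxiliary exponent and no division into cases according to $q$. Secondly, the norm has a
fading memory, so the local and global statements are the same computation. Thirdly, the
constants do not depend on $n$, $\s$ or $q$, and the endpoints $q=1$ and $\s=-1$ are included.
The whole existence proof consists of Lemmas \ref{lem:heat} and \ref{lem:bilin} and the
contraction principle.

We obtain \eqref{intro:est} for every $\s$ and $q$. The statement printed in \cite{bjmt}
differs from ours in two respects: it omits a necessary restriction coming from the lifetime
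of the force, and it asserts a better exponent when $q<2$ and $\s<0$. Both points are
explained in Remark \ref{rmk:printed} and substantiated in the Appendix.

\section{Preliminaries}

Let $n\ge2$ and $\ko=2\pi/L$. After the Helmholtz-Leray projection, the Navier-Stokes system
for $L$-periodic, mean-zero fields on $\mathbb R^n$ reads
\begin{align}\label{nse}
  u_t+\nu Au+B[u,u]=f,\qquad u(0)=u_0.
\end{align}
We identify a field with its Fourier coefficients. The fields $u(t)$, $u_0$ and $f(t)$ belong
to the space $\K$ of sequences $(\hat u(k))_{k\in\Z^n}$ in $\mathbb C^n$ with $\hat u(0)=0$,
$\hat u(-k)=\overline{\hat u(k)}$ and $k\cdot\hat u(k)=0$. The operator $A$ multiplies
$\hat u(k)$ by $\ko^2|k|^2$, and
\[
  B[u,v](k)=i\ko\,\mathcal P_k\sum_{\ell+m=k}(k\cdot\hat u(\ell))\,\hat v(m),
\]
where $\mathcal P_k$ is the orthogonal projection onto $k^\perp$. Whenever these series
converge absolutely, $B[u,v]\in\K$ and
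\begin{align}\label{conv}
  |B[u,v](k)|\le\ko|k|\sum_{\ell+m=k}|\hat u(\ell)|\,|\hat v(m)|.
\end{align}
All wave-vectors in sums are nonzero, and hence have length at least $1$.

For $\lambda\ge0$ and $\s\in\mathbb R$ put
\[
  \no{u}{\lambda,\s}:=\ko^\s\sum_ke^{\lambda\ko|k|}|k|^\s|\hat u(k)|,\qquad
  \no{u}{\s}:=\no{u}{0,\s},
\]
and let $V_\s:=\{u\in\K:\no{u}{\s}<\infty\}$. The Wiener algebra norm is
$\no{u}{\W}:=(\nu\ko)^{-1}\no{u}{0}$. The radius of analyticity of $u$ is the supremum of the
$\lambda$ for which $\no{u}{\lambda,\s}<\infty$, and $\lr(t)$ denotes that of $u(t)$.

Let the force be given on $[0,T_f]$, where $0<T_f\le\infty$; an interval $[0,\infty]$ always
means $[0,\infty)$. For $1\le q\le\infty$ and $1/q'=1-1/q$, define as in \cite{bjmt}
\[
  M_0:=\frac{\no{u_0}{\s}}{\nu\ko^{1+\s}},\qquad
  M_f:=\frac1{\nu^2\ko^{3+\s}}
  \Big(\nu\ko^2\int_0^{T_f}\no{f(s)}{\sqrt{\nu s},\s}^q\,ds\Big)^{1/q},\qquad
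  M:=M_0+M_f,
\]
with a supremum in place of the integral when $q=\infty$. The Grashof number of a
time-independent force is $G:=\nu^{-2}\ko^{n/2-3}\no{f}{L^2}$.

\begin{defn}
Let $u:[0,T]\to\K$ be such that the series $B[u,u](k,s)$ converge absolutely for a.e.\ $s$
and are locally integrable in $s$. Then $u$ is a \emph{mild solution} of \eqref{nse} if,
coefficient by coefficient,
\[
  u(t)=e^{-\nu tA}u_0+\int_0^te^{-\nu(t-s)A}\big(f-B[u,u]\big)(s)\,ds,\qquad 0\le t\le T.
\]
It is a \emph{weak solution} if its coefficients are locally absolutely continuous and
satisfy \eqref{nse} for a.e.\ $t$. A solution is \emph{Gevrey regular} if
$\sup_{t\le T}\no{u(t)}{\sqrt{\nu t},\s}<\infty$.
\end{defn}

By the variation of constants formula for each coefficient, mild and weak solutions are the
same.

\section{Main Theorems}

The first theorem allows a general force. It corresponds to \cite[Theorem 3]{bjmt}.

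\begin{thm}\label{thm:main}
Let $1<q\le\infty$, $-1<\s\le0$ and $0<M<\infty$. Put $C^*:=1/200$ and
\[
  T^*:=\min\big\{T_f,\ (\nu\ko^2)^{-1}(C^*/M)^{2/(1-|\s|)}\big\}.
\]
Then \eqref{nse} has a mild solution $u\in C([0,T^*];V_\s)$, which is a Gevrey regular weak
solution and satisfies
\begin{align}\label{main:bound}
  \no{u(t)}{\sqrt{\nu t},\s}\le7\nu\ko^{1+\s}M,\qquad 0\le t\le T^*.
\end{align}
In particular $\lr(t)\ge\sqrt{\nu t}$ on this interval, and
\begin{align}\label{main:rad}
  \lr(T^*)\ge\min\big\{\sqrt{\nu T_f},\ \ko^{-1}(C^*/M)^{1/(1-|\s|)}\big\}.
\end{align}
If $M\le C^*$, then the solution exists and satisfies \eqref{main:bound} on all of $[0,T_f]$,
even when $T_f=\infty$.
\end{thm}

For a steady force with finitely many modes, the radius can be bounded in terms of $G$. The
last assertion below is \cite[Theorem 4]{bjmt}, on which the application to 2D turbulence in
that paper rests.

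\begin{thm}\label{thm:gras}
Let $u_0\in V_0$. Suppose that $f$ is time-independent, that $\hat f(k)=0$ for
$\ko|k|>\bar\kappa$, and that $G\ge1$. There is a constant $c=c(n,\bar\kappa/\ko)\in(0,1)$
such that, with $T^*$ defined by
\[
  \sqrt{\nu T^*}=c\,\ko^{-1}\min\big\{\no{u_0}{\W}^{-1},\ G^{-1/3}\big\},
\]
the system \eqref{nse} has a unique weak solution in $C([0,T^*];V_0)$. It is Gevrey regular,
and $\lr(T^*)\ge\sqrt{\nu T^*}$. In particular, $\no{u_0}{\W}\lesssim G^{1/2}$ implies
$\lr(T^*)\gtrsim\ko^{-1}G^{-1/2}$.
\end{thm}

Both theorems are special cases of Theorem \ref{thm:gen} in Section \ref{sect:proofs}.

\begin{rmk}\label{rmk:printed}
Statement numbers in \cite{bjmt} refer to the arXiv version. The estimate printed in
Theorem 3 there is $\lr\gtrsim\ko^{-1}M^{-\theta}$, where
\begin{align}\label{printed}
  \theta=\frac1{1-2|\s|/q'}\quad(1<q\le2),\qquad\quad
  \theta=\frac1{1-|\s|}\quad(2\le q\le\infty).
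\end{align}
We compare this with \eqref{main:rad}.

(i) The term $\sqrt{\nu T_f}$ is not printed, but it is implicit in the requirement
$T^*\le T_f$. It cannot be dropped, by Proposition \ref{prop:shear}.

(ii) If $q\ge2$ or $\s=0$, the exponents in \eqref{main:rad} and \eqref{printed} agree.

(iii) If $q<2$ and $\s<0$, then $\theta<1/(1-|\s|)$, and we do \emph{not} prove the printed
exponent. The argument in \cite{bjmt} does not prove it either. It applies Lemma 19 of that
paper, which requires $\s+\beta\ge0$, with $\beta=2|\s|/q'<|\s|$. Proposition
\ref{prop:sharp}(a) shows that the resulting estimate is false for $n\ge3$, and that the
exponent in the definition of $T^*$ is the best one for which \eqref{main:bound} can hold.
We do not disprove the bare inequality for the radius. However, by Proposition
\ref{prop:sharp}(b), it would imply that smooth, unforced, periodic 3D flows never blow up.

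The bound $\lr\gtrsim\ko^{-1}G^{-59/64}$ of \cite[Theorem 5]{bjmt} and its consequence for
3D turbulence are derived with $\s=-3/4$ and $q=59/49$. They fall under (iii) and are not
claimed here; under the same hypotheses Theorem \ref{thm:gen} gives $\ko^{-1}G^{-11/4}$. We
have not compared the text of the journal version, but note that its abstract does not
announce an improvement in 3D.
\end{rmk}

\section{Outline of Proofs of Main Theorems}

Measure length in units of $\ko^{-1}$, time in units of $(\nu\ko^2)^{-1}$ and velocity in
units of $\nu\ko$. This leaves $M_0$, $M_f$ and $G$ unchanged, so from now on $\nu=\ko=1$.
Fix $-1\le\s\le0$ and $0<T\le T_f$, and put
\[
  \tau:=\min\{T,1\}.
\]

A \emph{source} is an expression $g=a\,\delta_0+b(s)\,ds$, where $a\in\K$ and
$b:[0,T]\to\K$ has measurable coefficients. We record its size by the positive measures
\[
  \mu_k^g:=|k|^\s\big(|\hat a(k)|\,\delta_0+e^{\sqrt s|k|}|\hat b(k,s)|\,ds\big),\qquad
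  \mu^g:=\sum_k\mu_k^g=\no{a}{\s}\,\delta_0+\no{b(s)}{\sqrt s,\s}\,ds.
\]
Integrals over $[0,t]$ include the atom at $0$. Let $Z$ be the space of sources for which
\begin{align}\label{Z}
  \no{g}{Z}:=\sup_{0\le t\le T}\int_0^te^{-(t-s)/2}\,d\mu^g(s)<\infty.
\end{align}
On bounded intervals this is equivalent to a weighted $L^1$ norm, so $Z$ is a Banach space
by Fatou's lemma. For $g,h\in Z$ define
\[
  Hg(t):=e^{-tA}a+\int_0^te^{-(t-s)A}b(s)\,ds,\qquad Q[g,h]:=B[Hg(s),Hh(s)]\,ds.
\]
Then $u=Hg$ is a mild solution of \eqref{nse} as soon as
\begin{align}\label{fixed}
  g=g_0-Q[g,g],\qquad\text{where}\quad g_0:=u_0\,\delta_0+f(s)\,ds.
\end{align}
We estimate $H$ and $Q$ in Section \ref{sect:est} and solve \eqref{fixed} in Section
\ref{sect:proofs}.

\section{Estimating $H$ and $Q$}\label{sect:est}

The first lemma spends half of the dissipation on the growth of the Gevrey weight.

\begin{lem}\label{lem:heat}
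Let $g\in Z$ and $u=Hg$. Then $u\in C([0,T];V_\s)$, and for $0\le t\le T$,
\begin{align}\label{mode}
  e^{\sqrt t|k|}|k|^\s|\hat u(k,t)|\le\sqrt e\int_0^te^{-(t-s)|k|^2/2}\,d\mu_k^g(s).
\end{align}
Consequently $\no{u(t)}{\sqrt t,\s}\le\sqrt e\,\no{g}{Z}$.
\end{lem}

\begin{proof}
The bound \eqref{mode} follows from the definition of $H$ and
\[
  (\sqrt t-\sqrt s)|k|\le\sqrt{t-s}\,|k|\le\tfrac12+\tfrac12(t-s)|k|^2.
\]
Summing it over $k$ and using $|k|\ge1$ gives the last claim. Each $|k|^\s\hat u(k,\cdot)$ is
continuous and is bounded on $[0,t]$ by $\mu_k^g([0,t])$. These bounds are summable in $k$,
so $u$ is continuous in $V_\s$.
\end{proof}

The second lemma is the only nonlinear estimate in the proof.

\begin{lem}\label{lem:bilin}
For $g,h\in Z$ we have $Q[g,h]\in Z$ and
\[
  \no{Q[g,h]}{Z}\le8e\,\tau^{(1+\s)/2}\,\no{g}{Z}\no{h}{Z}.
\]
\end{lem}

\begin{proof}
Fix $t\le T$. Apply \eqref{conv}, the inequality
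$e^{\sqrt r|\ell+m|}\le e^{\sqrt r|\ell|}e^{\sqrt r|m|}$, the bound \eqref{mode} for each
factor, and Tonelli's theorem. This gives
\begin{multline}\label{tonelli}
  \int_0^te^{-(t-r)/2}\no{B[Hg(r),Hh(r)]}{\sqrt r,\s}\,dr\\
  \le e\sum_{\ell+m\ne0}\int_0^t\!\!\int_0^t
  \frac{|\ell+m|^{1+\s}}{|\ell|^\s|m|^\s}\;I\;d\mu_\ell^g(s)\,d\mu_m^h(s'),
\end{multline}
where
\[
  I:=\int_{\max\{s,s'\}}^t
  \exp\Big(-\tfrac12\big[(t-r)+(r-s)|\ell|^2+(r-s')|m|^2\big]\Big)\,dr.
\]
Let $R:=\max\{|\ell|,|m|\}$. Since $-1\le\s\le0$, the fraction in \eqref{tonelli} is at most
$2R^{1-\s}$. To estimate $I$, suppose by symmetry that $s'\le s$. As $|\ell|,|m|\ge1$, the
square bracket equals
\[
  (t-s')+(r-s)|\ell|^2+(r-s')(|m|^2-1)\ \ge\ (t-s')+(r-s)R^2.
\]
Moreover,
\begin{align}\label{key}
  \int_0^Te^{-\rho R^2/2}\,d\rho\le\min\{T,2R^{-2}\}\le2\min\{\tau,R^{-2}\}
  \le2\tau^{(1+\s)/2}R^{\s-1},
\end{align}
because a minimum does not exceed a weighted geometric mean. The powers of $R$ cancel, so we
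may sum over $\ell$ and $m$. The right side of \eqref{tonelli} is therefore at most
\[
  4e\,\tau^{(1+\s)/2}\int_0^t\!\!\int_0^te^{-(t-\min\{s,s'\})/2}\,d\mu^g(s)\,d\mu^h(s').
\]
On the set $s'\le s$ the integrand is $e^{-(t-s)/2}e^{-(s-s')/2}$. Integrating first in $s'$
and then in $s$, we see from \eqref{Z} that this set contributes at most
$\no{g}{Z}\no{h}{Z}$ to the double integral. The same holds for the set $s\le s'$. Since it
was the absolute series in \eqref{conv} that we estimated, $B[Hg(r),Hh(r)]$ is well defined
for a.e.\ $r$, and the lemma follows.
\end{proof}

\section{Proofs of Main Theorems}\label{sect:proofs}

We prove the following statement, which keeps the data and the force apart.

\begin{thm}\label{thm:gen}
Let $-1\le\s\le0$, $1\le q\le\infty$ and $0<T\le T_f$. Put $D:=M_0+2\tau^{1/q'}M_f$. If
\begin{align}\label{small}
  \tau^{(1+\s)/2}D\le1/100,
\end{align}
then \eqref{nse} has a mild and weak solution $u\in C([0,T];V_\s)$ with
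$\no{u(t)}{\sqrt t,\s}\le2\sqrt e\,D$ for $0\le t\le T$.
\end{thm}

\begin{proof}
Since $\int_0^Te^{-s/2}\,ds\le2\tau$, H\"older's inequality gives $\no{g_0}{Z}\le D$. Put
$\eta:=8e\,\tau^{(1+\s)/2}$, so that $4\eta D\le32e/100<1$. By Lemma \ref{lem:bilin}, the map
$g\mapsto g_0-Q[g,g]$ sends the ball $\no{g}{Z}\le2D$ into itself and has Lipschitz constant
at most $4\eta D$ there. Its fixed point $g$ solves \eqref{fixed}, so $u=Hg$ is a mild
solution, and hence a weak one. The continuity and the bound come from Lemma \ref{lem:heat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $D\le2M$, so \eqref{small} holds whenever $\tau^{(1+\s)/2}M\le C^*$. This is the case
for $T=T^*$. Since $\tau\le1$, it is also the case for $T=T_f$ if $M\le C^*$. Finally,
$2\sqrt e\,D\le7M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gras}]
Take $\s=0$, $q=\infty$ and $T_f=1$. Then $M_0=\no{u_0}{\W}$. By the Cauchy-Schwarz
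inequality and Parseval's identity, $M_f\le e^{\bar\kappa}\sum_k|\hat f(k)|\le CG$ with
$C=C(n,\bar\kappa)$. For $T=T^*$ the left side of \eqref{small} is at most $c+2Cc^3$, so
Theorem \ref{thm:gen} applies if $c$ is small. Uniqueness is Proposition \ref{prop:uniq}.
\end{proof}

\begin{rmk}
For $\s>-1$, condition \eqref{small} holds when $\sqrt T$ is a small multiple of
\[
  \min\big\{1,\ \sqrt{T_f},\ M_0^{-1/(1+\s)},\ M_f^{-1/(1+\s+2/q')}\big\}.
\]
This is the estimate of \cite[Theorem 20]{bjmt} for $q\ge2$ or $\s=0$. The range $\s>0$, also
mentioned there, needs only one change. The fraction in \eqref{tonelli} is then at most
$2^{1+\s}R$, and we use \eqref{key} with $\s=0$. Thus Lemma \ref{lem:bilin} and Theorem
\ref{thm:gen} hold with $2^\s\tau^{1/2}$ in place of $\tau^{(1+\s)/2}$.
\end{rmk}

\section{Appendix}

We first record a standard uniqueness argument (cf.\ \cite[Section 3]{zl}), and then justify
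Remark \ref{rmk:printed}. Nothing in this section is used in the proof of Theorem
\ref{thm:main}.

\begin{prop}\label{prop:uniq}
Let $T<\infty$. There is at most one mild solution in $L^2(0,T;V_0)$. This class contains
every Gevrey regular solution with $-1<\s\le0$.
\end{prop}

\begin{proof}
Suppose that two such solutions $u,v$ agree on $[0,t_0]$, and put $d=u-v$. Let $\|\cdot\|$ be
the norm of $L^2(t_0,t_1;V_0)$, with $t_1>t_0$ so close to $t_0$ that $\|u\|+\|v\|<1$. By
\eqref{conv},
\[
  |\hat d(k,t)|\le\int_{t_0}^t|k|e^{-(t-s)|k|^2}
  \big((|\hat u|+|\hat v|)*|\hat d|\big)(k,s)\,ds.
\]
The function $t\mapsto|k|e^{-t|k|^2}$ has norm less than $1$ in $L^2(0,\infty)$. The
Minkowski and Cauchy-Schwarz inequalities therefore give $\|d\|\le(\|u\|+\|v\|)\|d\|$, so
$d=0$ on $[t_0,t_1]$. As the coefficients are continuous in time, $u=v$ on $[0,T]$. The
second claim follows from $\no{u(t)}{0}\le t^{-|\s|/2}\no{u(t)}{\sqrt t,\s}$.
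\end{proof}

Below, $\be_1,\dots,\be_n$ is the standard basis.

\begin{prop}\label{prop:shear}
There is a Gevrey regular solution on $[0,1]$ with $\lr(t)=\sqrt t$ for $0<t\le1$, for which
$M$ is bounded uniformly in $T_f\le1$, $q$ and $\s\le0$.
\end{prop}

\begin{proof}
Let
\begin{align}\label{w}
  w(y,t):=t\sum_{j\ne0}j^{-4}e^{-\sqrt t|j|}e^{ijy},\qquad \phi:=w_t-w_{yy}.
\end{align}
Then $e^{\sqrt t|j|}\hat\phi(j,t)=j^{-4}(1-\frac12\sqrt t|j|+tj^2)$, which is summable
uniformly for $t\le1$. The shear flow $u=w(x_{n-1},t)\,\be_n$ has $B[u,u]=0$, so it solves
\eqref{nse} with $u_0=0$ and $f=\phi(x_{n-1},t)\,\be_n$. Its radius is read off from
\eqref{w}.
\end{proof}

Letting $T_f\to0$ in this example shows that no bound of the form $\lr\gtrsim M^{-\theta}$
can hold uniformly in $T_f$.

The proof of \cite[Theorem 3]{bjmt} asserts that there is a Gevrey regular solution with
$\no{u(t)}{\s}\le CM$ up to a time $cM^{-2\theta}$, with $\theta$ as in \eqref{printed}. By
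Proposition \ref{prop:uniq}, part (a) below contradicts this when $q<2$, $\s<0$ and $n\ge3$.
Its mechanism is the transfer from high to low frequencies used by Bourgain and Pavlovi\'c
\cite{bp}, realized here by an exact solution.

\begin{prop}\label{prop:sharp}
Let $-1<\s<0$ and $0<\theta<1/(1-|\s|)$.
\begin{enumerate}
\item[(a)] Let $n\ge3$ and $f=0$. For any $c,C>0$ there is a global smooth solution, with $M$
as large as we please, such that $\no{u(t)}{\s}>CM$ at some time $t\le cM^{-2\theta}$.
\item[(b)] Let $n=5$ and $T_f=1$, and fix $q$. Suppose there is $c>0$ such that, whenever
$1\le M<\infty$, there is a Gevrey regular solution on some interval $[0,T^*]$, $0<T^*\le1$,
with $\lr(T^*)\ge cM^{-\theta}$. Then every smooth solution of \eqref{nse} with $n=3$ and
$f=0$ is global.
\end{enumerate}
\end{prop}

\begin{proof}
If $U$ is an unforced solution and $N$ is a positive integer, then
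$U_N(x,t):=NU(Nx,N^2t)$ is another one, and
\begin{align}\label{scale}
  \no{U_N(t)}{\s}=N^{1+\s}\no{U(N^2t)}{\s}.
\end{align}
Note that $\theta(1+\s)<1$.

(a) Let $\psi(y,s)$ be the smooth $2\pi$-periodic solution of the linear problem
\[
  \psi_s=\psi_{yy}-ie^{-s}(\cos y)\,\psi,\qquad\psi(y,0)=\cos y.
\]
Its mean $\langle\psi\rangle(s)$ has derivative $-i/2$ at $s=0$, so
$\langle\psi\rangle(s_0)\ne0$ for some $s_0\in(0,1]$. For a positive integer $K$, direct
substitution shows that
\[
  U:=K^2e^{-K^2t}\cos(Kx_1)\,\be_2
  +K^2e^{-t}\operatorname{Re}\big(e^{ix_2}\psi(Kx_1,K^2t)\big)\,\be_3
\]
is an unforced solution with zero pressure. We have $\no{U(0)}{\s}\le2K^{2+\s}$, while the
modes $k=\pm\be_2$ alone give
\[
  \no{U(s_0/K^2)}{\s}\ge e^{-1}K^2\,|\langle\psi\rangle(s_0)|.
\]
Since $\s<0$, we can fix $K$ so that $\no{U(s_0/K^2)}{\s}>C\no{U(0)}{\s}$. By \eqref{scale},
$u=U_N$ satisfies $\no{u(t)}{\s}>CM$ at $t=s_0(KN)^{-2}$, where $M=N^{1+\s}\no{U(0)}{\s}$. As
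$N\to\infty$ we have $M\to\infty$ and $tM^{2\theta}\to0$.

(b) Suppose that a smooth, unforced 3D solution $U$ has a finite maximal time $T_b$. Take $N$
with $T_b/N^2<1$, and let $w,\phi$ be as in \eqref{w}. The field
\[
  v:=\big(U_N(x_1,x_2,x_3,t),\ 0,\ w(x_4,t)\big)
\]
solves the 5D system on $[0,T_b/N^2)$ with force $\phi(x_4,t)\,\be_5$, and $M\sim N^{1+\s}$
for large $N$. Let $u$ and $T^*$ be given by the hypothesis for these data. By Proposition
\ref{prop:uniq}, $u=v$ wherever both are defined. If $T^*\ge T_b/N^2$, the Gevrey regularity
of $u$ would keep every spatial derivative of $U$ bounded as $t\to T_b$, contrary to the
maximality of $T_b$. Hence $T^*<T_b/N^2$, and the last component of $v$ shows that
\[
  N^{-\theta(1+\s)}\lesssim cM^{-\theta}\le\lr(T^*)\le\sqrt{T^*}<\sqrt{T_b}\,N^{-1}.
\]
This is impossible for large $N$.
\end{proof}

\end{document}
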